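\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\title{A short proof of stability for the Vlasov-Poisson system with spatial density in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Holding and Miot on Wasserstein stability, and hence uniqueness, for weak solutions of the Vlasov-Poisson system whose spatial density lies in an exponential Orlicz space. We test both solutions against a function transported by a truncated field. This gives Dobrushin's linear estimate, up to an error of order $e^{-p}$, for densities in a single space $L^p$. The theorem follows by taking $p$ proportional to the logarithm of the initial distance. The proof needs no Lagrangian representation of the solutions, no modulus of continuity of the field, and no nonlinear differential inequality.
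\end{abstract}

\section{Introduction}

This article is concerned with the dependence on the initial datum of weak solutions to the Vlasov-Poisson system
\begin{equation}\label{eq:VP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\qquad (t,x,v)\in[0,T]\times\R^d\times\R^d,\\[2pt]
E=K\ast_x\rho,\qquad K(x)=\pm\dfrac{x}{|x|^d},\qquad \rho=\displaystyle\int_{\R^d}f\,dv,
\end{cases}
\end{equation}
where $d=2$ or $3$. The plus sign corresponds to a plasma and the minus sign to a self-gravitating system.

Global classical solutions go back to Ukai and Okabe \cite{UO} and Pfaffelmoser \cite{Pf}, and global weak solutions to Arsenev \cite{A}; see also Lions and Perthame \cite{LiPe}. Weak solutions are unique if $\rho$ is bounded (Loeper \cite{loeper}), and more generally if $\norm{\rho}_{L^p}=O(p)$ (Miot \cite{miot}). Holding and Miot \cite{HM} proved a quantitative stability estimate throughout the scale of Orlicz spaces joining these two conditions. For Lagrangian solutions, their result was extended to localized Yudovich spaces by Crippa, Inversi, Saffirio and Stefani \cite{CISS}, and to Wasserstein distances of higher order by Junn\'e and Rege \cite{JR}.

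Our aim is to derive the theorem of \cite{HM} from one linear inequality with an elementary proof.

\subsection{Main results}

\subsubsection{Preliminary definitions}

\paragraph{Orlicz spaces.}
For $\alpha\in[1,\infty)$ let $\phi_\alpha(\tau)=\exp(\tau^\alpha)-1$ and
\[
\norm{g}_{L_{\phi_\alpha}}=\inf\Big\{a>0:\int_{\R^d}\phi_\alpha(|g|/a)\,dx<1\Big\}.
\]
We also set $L_{\phi_\infty}=L^\infty$. For $u\ge0$ and $k\ge1$ we have $e^u-1\ge(1+u/k)^k-1\ge(u/k)^k$. With $u=(|g|/a)^\alpha$ and $k=p/\alpha$, this gives the only property of these spaces that we need:
\begin{equation}\label{eq:orlicz}
\norm{g}_{L^p}\le (p/\alpha)^{1/\alpha}\norm{g}_{L_{\phi_\alpha}},\qquad \alpha\le p<\infty .
\end{equation}

\paragraph{Transportation distances.}
Let $\nu_1,\nu_2\in\mathcal M_+(\R^n)$ be bounded positive measures of equal mass, and let $\Pi(\nu_1,\nu_2)$ be the set of their couplings. For any norm $\norm{\cdot}$ on $\R^n$, the Kantorovich-Rubinstein theorem \cite[Theorem 1.14]{villani} states that
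\begin{equation}\label{eq:KR}
\inf_{\pi\in\Pi(\nu_1,\nu_2)}\int\norm{z-z'}\,d\pi(z,z')=\sup_\psi\int\psi\,d(\nu_1-\nu_2),
\end{equation}
where $\psi$ ranges over the bounded functions that are $1$-Lipschitz for $\norm{\cdot}$. By truncating $\psi$ at $\pm(R-\norm{z})_+$ and mollifying, we may also require $\psi\in C_c^\infty$. For the Euclidean norm $|\cdot|$, the quantity \eqref{eq:KR} is the Wasserstein distance $W_1(\nu_1,\nu_2)$.

\paragraph{Weak solutions.}
We write $z=(x,v)$. Let $f\in C([0,T],\mathcal M_+(\R^{2d})-w^\ast)$ have spatial density $\rho\in L^\infty([0,T];L^p)$ for some $p>d$. Its mass is bounded in time, so $E$ is bounded by H\"older's inequality. We call $f$ a weak solution if it solves \eqref{eq:VP} in the sense of distributions. Equivalently,
\begin{equation}\label{eq:weak}
\int\varphi(t)\,df(t)-\int\varphi(0)\,df(0)=\int_0^t\!\!\int\big(\partial_s\varphi+v\cdot\nabla_x\varphi+E\cdot\nabla_v\varphi\big)\,df(s)\,ds
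\end{equation}
for all $t\le T$ and $\varphi\in C^1_c([0,t]\times\R^{2d})$. Testing with a cut-off function of $z/R$ and letting $R\to\infty$ shows that the mass is constant.

\subsubsection{Main results}

Throughout, $f_1$ and $f_2$ are weak solutions on $[0,T]$ with the same mass $m$, and
\[
W(t)=W_1(f_1(t),f_2(t)).
\]
The assumption of \cite{HM} is
\begin{equation}\label{eq:assumption}
\rho_1,\rho_2\in L^\infty([0,T];L_{\phi_\alpha}(\R^d))\quad\text{for some }\alpha\in[1,\infty].
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assumption}, and let $W(0)\le B$ with $0<B\le1/e$.
\begin{itemize}
\item If $\alpha=1$, then for all $t\in[0,T]$ such that $t\le C'\ln|\ln B|-1/C'$,
\begin{equation}\label{eq:main1}
W(t)\le C\,B^{\exp(-Ct)}\big(1+t|\ln B|^2\big).
\end{equation}
\item If $1<\alpha\le\infty$ and $\gamma=2/(1-1/\alpha)$, then for all $t\in[0,T]$,
\begin{equation}\label{eq:main2}
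W(t)\le C\,B^{1/\gamma}\exp(Ct^\gamma)\big(1+t|\ln B|^{1+1/\alpha}\big).
\end{equation}
\end{itemize}
The constants $C,C'>0$ depend only on $d$, $\alpha$, $m$ and the norms in \eqref{eq:assumption}. In particular, letting $B\to0$, we have $f_1=f_2$ on $[0,T]$ if $f_1(0)=f_2(0)$.
\end{theorem}

\begin{remark}
Taking $B=W(0)$ gives \cite[Theorem 1.1]{HM}. That statement has the stronger hypothesis $(1+T)^{1+\varepsilon}W(0)<1/18$, and it guarantees \eqref{eq:main2} only up to the time $C'\gamma|\ln B|^{1/\gamma}-1/C'$.
\end{remark}

\begin{remark}\label{rem:mass}
The statement in \cite{HM} leaves the dependence on $d$, $\alpha$ and $m$ implicit, but it is present in the proof: see Lemma 2.1 and Remark 2.1 there, which involve the $L^1$ norm. For $\alpha<\infty$ the constants can in fact be chosen independently of $m$, as we show in Section \ref{sec:mass}. For $\alpha=\infty$ we keep this dependence. In that case, by the scaling $(x,v)\mapsto(Rx,Rv)$, a bound independent of $m$ would imply Lipschitz dependence on the data, which is not claimed in \cite{HM}.
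\end{remark}

Theorem \ref{thm:main} is a consequence of the following estimate, which involves a single Lebesgue exponent.

\begin{proposition}\label{prop:linear}
There is a constant $C_0=C_0(d)$ with the following property. Let $2d\le p<\infty$ and $\lambda\ge1$ satisfy
\begin{equation}\label{eq:lambda}
C_0\,p\,\norm{\rho_j}_{L^\infty([0,T];L^p)}\le\lambda^2,\qquad j=1,2.
\end{equation}
Then, with $\delta=me^{-p}$,
\begin{equation}\label{eq:linear}
W(t)\le15\,\big(W(0)+\delta\big)\,(1+\lambda^2t)\,e^{2\lambda t},\qquad t\in[0,T].
\end{equation}
\end{proposition}

Apart from the error $\delta$, this is an estimate of the kind proved by Dobrushin \cite{dobrushin} for Lipschitz kernels.

The proofs in \cite{HM,CISS,JR} have three steps in common. First, the solutions are represented by the flows of their non-Lipschitz fields. For this, \cite{HM} appeals to Calder\'on-Zygmund and DiPerna-Lions theory, while \cite{CISS,JR} make it a hypothesis. Second, a concave logarithmic modulus of continuity is found for the field. Third, a nonlinear inequality of Osgood type is solved. It is of second order in \cite{HM,CISS}, and in \cite{JR} it concerns the implicitly defined distance of Iacobelli \cite{iacobelli}. Our proof has none of these steps. It uses H\"older's inequality, the duality \eqref{eq:KR}, the flow of a smooth vector field and the linear Gr\"onwall lemma.

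The ingredients have precedents. The closest is the work of Lazarovici and Pickl \cite[Section 9]{LaPi} and of Lazarovici \cite{lazarovici} on mean-field limits with bounded density. They truncate the kernel at a scale $r$ and weight positions by $|\ln r|^{1/2}$. The use of one large exponent $p$ at a time goes back to Yudovich \cite{yudovich}. It was applied to uniqueness for \eqref{eq:VP}, on successive short time intervals, in \cite{miot} and recently in \cite[Section 2]{HWX}. A logarithmic choice of $p$ appears in \cite[Remark 2.2]{HM}, and the exchange of integrations in \eqref{eq:exchange} comes from \cite{miot,HM}. Transporting test functions backwards is the classical duality method for linear continuity equations; see \cite[Section 8.1]{AGS}. What we add is the observation that the truncation need only enter the test function, and that its scale can be fixed in advance by the initial distance.

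The rest of the paper is arranged as follows. Sections \ref{sec:kernel} and \ref{sec:dual} each contain one lemma, and these two lemmas together give Proposition \ref{prop:linear}. Section \ref{sec:end} deduces Theorem \ref{thm:main}. Section \ref{sec:mass} proves the refinement in Remark \ref{rem:mass} and is not used elsewhere.

\section{Proof of Theorem \ref{thm:main}}

\subsection{An estimate for the truncated Newton kernel}\label{sec:kernel}

We first approximate $E_1$ and $E_2$ by a single Lipschitz field.

\begin{lemma}\label{lem:field}
Let $2d\le p<\infty$ and $\delta=me^{-p}$, and assume \eqref{eq:lambda} with $C_0=C_0(d)$ large enough. Then there is a bounded measurable field $F:[0,T]\times\R^d\to\R^d$ such that, at almost every time,
\begin{equation}\label{eq:F}
\operatorname{Lip}_x(F)\le\lambda^2,\qquad
\sum_{j=1}^2\int|E_j-F|\,\rho_j\,dx\le\lambda^2\big(W_1(\rho_1,\rho_2)+2\delta\big).
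\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $r>0$ let $K_r(x)=\chi(|x|/r)K(x)$. This kernel is smooth, bounded and odd, and
\[
|K-K_r|\le|x|^{1-d}\,\mathbf 1_{\{|x|\le2r\}},\qquad|\nabla K_r|\le C|x|^{-d}\,\mathbf 1_{\{|x|\ge r\}},
\]
where $C$ denotes constants depending only on $d$. Let $q=p/(p-1)$. Integration in polar coordinates gives
\begin{align}
\norm{K-K_r}_{L^q}&\le\Big(|\mathbb S^{d-1}|\,\frac{p-1}{p-d}\Big)^{1/q}(2r)^{1-d/p}\le C\,r^{1-d/p},\label{eq:near}\\
\norm{\nabla K_r}_{L^q}&\le C\Big(|\mathbb S^{d-1}|\,\frac{p-1}{d}\Big)^{1/q}r^{-d/p}\le C\,p\,r^{-d/p}.\label{eq:far}
\end{align}
Take $r=e^{-p}$, so that $r^{-d/p}=e^d$, and set $F_j=K_r\ast\rho_j$. By H\"older's inequality and \eqref{eq:lambda},
\[
\norm{E_j-F_j}_{L^\infty}\le\lambda^2e^{-p},\qquad
\int|K_r(x-y)-K_r(x'-y)|\,\rho_j(y)\,dy\le\lambda^2|x-x'|.
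\]
The second bound shows that $F_1$ is $\lambda^2$-Lipschitz. Since $K_r$ is odd, it also gives, for every $\pi\in\Pi(\rho_1,\rho_2)$,
\begin{equation}\label{eq:exchange}
\begin{split}
\int|F_1-F_2|\,\rho_2\,dy&\le\iint|K_r(y-x)-K_r(y-x')|\,\rho_2(y)\,dy\,d\pi(x,x')\\
&\le\lambda^2\int|x-x'|\,d\pi(x,x').
\end{split}
\end{equation}
Hence $F=F_1$ satisfies \eqref{eq:F}, because $|E_2-F_1|\le|E_2-F_2|+|F_1-F_2|$.
\end{proof}

\subsection{Dual formulation of the Vlasov-Poisson system and the Wasserstein distance}\label{sec:dual}

The second-order structure of the equation enters here: a force with Lipschitz constant $\lambda^2$ separates trajectories only at the rate $\lambda$.

\begin{lemma}\label{lem:dual}
Let $\lambda\ge1$ and $\delta\ge0$. If some bounded measurable field $F$ satisfies \eqref{eq:F} at almost every time, then \eqref{eq:linear} holds.
\end{lemma}

\begin{proof}
We may assume $W(0)<\infty$. Fix $\mu\in[1,\lambda]$ and put $\kappa=\lambda^2/\mu$. Let $D(t)$ be the distance \eqref{eq:KR} between $f_1(t)$ and $f_2(t)$ for the norm $|z|_\mu=\mu|x|+|v|$. Then
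\begin{equation}\label{eq:compare}
W\le D\le2\mu W,\qquad \mu\,W_1(\rho_1,\rho_2)\le D.
\end{equation}
We claim that
\begin{equation}\label{eq:duhamel}
D(t)\le e^{\kappa t}D(0)+\int_0^te^{\kappa(t-s)}\sum_{j=1}^2\int|E_j-F|\,\rho_j\,dx\,ds
\end{equation}
for every bounded measurable $F$ with $\operatorname{Lip}_x(F)\le\lambda^2$. By mollification in $(s,x)$ and dominated convergence, it suffices to prove this for smooth $F$.

Since $\mu\le\kappa$, we have
\[
\mu|v-v'|+|F(s,x)-F(s,x')|\le\kappa\,|z-z'|_\mu .
\]
Thus the vector field $(v,F)$ is $\kappa$-Lipschitz for $|\cdot|_\mu$, and its flow $Z_{s,t}$ from time $s$ to time $t\ge s$ is $e^{\kappa(t-s)}$-Lipschitz. Let $\psi\in C_c^\infty(\R^{2d})$ be $1$-Lipschitz for $|\cdot|_\mu$, and set $\varphi(s)=\psi\circ Z_{s,t}$. Then $\varphi\in C_c^1([0,t]\times\R^{2d})$, the function $\varphi(0)$ is $e^{\kappa t}$-Lipschitz for $|\cdot|_\mu$, and
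\[
\partial_s\varphi+v\cdot\nabla_x\varphi+F\cdot\nabla_v\varphi=0,\qquad|\nabla_v\varphi(s)|\le e^{\kappa(t-s)}.
\]
For this test function \eqref{eq:weak} reads
\[
\int\psi\,df_j(t)=\int\varphi(0)\,df_j(0)+\int_0^t\!\!\int(E_j-F)\cdot\nabla_v\varphi\,df_j(s)\,ds,\qquad j=1,2.
\]
Subtracting these identities and taking the supremum over $\psi$ proves \eqref{eq:duhamel}.

The function $D$ is bounded by \eqref{eq:duhamel}, and it is measurable as a supremum of continuous functions. For the field $F$ of the statement, \eqref{eq:F} and \eqref{eq:compare} bound the sum in \eqref{eq:duhamel} by $\kappa(D(s)+2\mu\delta)$. Hence $u(t)=e^{-\kappa t}(D(t)+2\mu\delta)$ satisfies
\[
u(t)\le u(0)+\kappa\int_0^tu(s)\,ds.
\]
Gr\"onwall's lemma and \eqref{eq:compare} yield
\[
W(t)\le2\mu\,e^{2\lambda^2t/\mu}\,\big(W(0)+\delta\big)\qquad\text{for all }t\in[0,T]\text{ and }\mu\in[1,\lambda].
\]
Given $t$, choose $\mu=\min\{\lambda,1+\lambda^2t\}$. Then $\lambda^2t/\mu\le1+\lambda t$, and \eqref{eq:linear} follows since $2e^2<15$.
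\end{proof}

Lemmas \ref{lem:field} and \ref{lem:dual} prove Proposition \ref{prop:linear}.

\subsection{Proof of Theorem \ref{thm:main} completed}\label{sec:end}

Let $\beta=1+1/\alpha$, and let $M$ be the largest of $m$ and the norms in \eqref{eq:assumption}. Then $\norm{\rho_j(t)}_{L^p}\le Mp^{1/\alpha}$ for almost every $t$ and all $p\in[1,\infty)$. This follows from \eqref{eq:orlicz} when $p\ge\alpha$, and by interpolation between $L^1$ and $L^\alpha$ otherwise.

Consequently there is $c=c(d,M)\ge2$ such that, for every $\ell\ge1$, condition \eqref{eq:lambda} holds with $p=2d\ell$ and $2\lambda=c\,\ell^{\beta/2}$. Proposition \ref{prop:linear}, applied with initial time $s$, gives $C_1=C_1(d,M)$ such that, for $0\le t\le T-s$,
\begin{equation}\label{eq:step}
W(s)\le e^{-\ell}\quad\Longrightarrow\quad W(s+t)\le C_1(1+t\ell^\beta)\exp\big(-\ell+ct\,\ell^{\beta/2}\big).
\end{equation}
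Put $L=|\ln B|\ge1$, so that $W(0)\le e^{-L}$.

\paragraph{The case $\alpha>1$.}
Here $\beta/2=1-1/\gamma$, and Young's inequality gives
\[
-L+ct\,L^{\beta/2}\le-\frac L\gamma+\frac{(ct)^\gamma}{\gamma}.
\]
So \eqref{eq:step} with $s=0$ and $\ell=L$ implies \eqref{eq:main2}.

\paragraph{The case $\alpha=1$.}
Here $\beta=2$. Let $\tau=1/(4c)$. If $t\le\tau$, then $1-ct\ge e^{-2ct}$, so \eqref{eq:step} with $s=0$ and $\ell=L$ implies \eqref{eq:main1}.

For later times we iterate. Choose $\ell_0\ge1$ such that $C_1(1+\tau\ell^2)\le e^{\ell/4}$ for all $\ell\ge\ell_0$. For such $\ell$, \eqref{eq:step} shows that
\[
W(s)\le e^{-\ell}\quad\Longrightarrow\quad W(s+h)\le e^{-\ell/2}\quad\text{for }0\le h\le\min\{\tau,T-s\}.
\]
Given $t\in[\tau,T]$, divide $[0,t]$ into $n=\lceil t/\tau\rceil\le8ct$ equal intervals. If $Le^{-8ct}\ge\ell_0$, then $2^{-n}L\ge\ell_0$. We may therefore apply the last implication $n$ times, and obtain
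\[
W(t)\le\exp(-2^{-n}L)\le B^{\exp(-8ct)}.
\]
The condition $Le^{-8ct}\ge\ell_0$ holds whenever $t\le C'\ln L-1/C'$, where $C'=1/(8c+\ln\ell_0)$. This proves \eqref{eq:main1} with $C=\max\{C_1,8c\}$, and with it the theorem. \qed

\section{Independence of the mass for finite \texorpdfstring{$\alpha$}{alpha}}\label{sec:mass}

To prove the refinement in Remark \ref{rem:mass}, we let the truncation radius depend on the local density.

\begin{lemma}\label{lem:massfree}
After increasing $C_0(d)$, Lemma \ref{lem:field} also holds with $\delta=\lambda^2e^{-p}$.
\end{lemma}

\begin{proof}
Let $\rho=\rho_1+\rho_2$ and $N=\norm{\rho}_{L^\infty([0,T];L^p)}$, so that $C_0pN\le2\lambda^2$. We may assume $N>0$, and we omit the time variable. Where $\rho(y)>0$, define $r(y)$ and $k(x,y)$ by
\[
r(y)^{1-d/p}=\Big(\frac{\rho(y)}{eN}\Big)^{p-1},\qquad k(x,y)=K_{r(y)}(x-y).
\]
By \eqref{eq:near} and H\"older's inequality in $x$,
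\[
\eta:=\iint|K(x-y)-k(x,y)|\,\rho(x)\rho(y)\,dx\,dy\le CN\int r^{1-d/p}\rho\,dy\le CN^2e^{-p}\le\lambda^2\delta .
\]
If $\nabla_xk(x,y)\ne0$, then $r(y)\le|x-y|$. This means that $\rho(y)\le eN|x-y|^\theta$, where $\theta=\frac{1-d/p}{p-1}\ge\frac1{2p}$. We use this bound for $|x-y|\le1$, and H\"older's inequality as in \eqref{eq:far} for $|x-y|\ge1$, to get
\begin{equation}\label{eq:gradk}
\int|\nabla_xk(x,y)|\,\rho(y)\,dy\le CN\int_{|w|\le1}|w|^{\theta-d}\,dw+CpN\le CpN\le\lambda^2 .
\end{equation}
Hence $F(x)=\int k(x,y)\rho_1(y)\,dy$ is $\lambda^2$-Lipschitz. It is bounded because $|k(x,y)|\le|K(x-y)|$. Moreover,
\[
\sum_{j=1}^2\int|E_j-F|\,\rho_j\le\int|E_1-F|\,\rho+\int|E_1-E_2|\,\rho .
\]
The first term on the right is at most $\eta$. In the second, write
\[
(E_2-E_1)(y)=\int K(x-y)\,(\rho_1-\rho_2)(x)\,dx
\]
and replace $K(x-y)$ by $k(x,y)$, at a cost of at most $\eta$. By \eqref{eq:gradk}, for every $\pi\in\Pi(\rho_1,\rho_2)$ what remains is at most
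\[
\iint|k(x,y)-k(x',y)|\,\rho(y)\,dy\,d\pi(x,x')\le\lambda^2\int|x-x'|\,d\pi(x,x').
\]
This proves \eqref{eq:F}.
\end{proof}

Now let $\alpha<\infty$ and $\ell\ge1$, and take $p=\max\{2d,\alpha\}\,\ell$. By \eqref{eq:orlicz}, condition \eqref{eq:lambda} holds with $2\lambda=c\,\ell^{\beta/2}$, where $c\ge2$ depends only on $d$, $\alpha$ and the norms in \eqref{eq:assumption}. Also $\lambda^2e^{-p}\le c^2e^{-\ell}$. Lemmas \ref{lem:massfree} and \ref{lem:dual} therefore give \eqref{eq:step} with constants independent of $m$. The rest of Section \ref{sec:end} uses only \eqref{eq:step}, so $C$ and $C'$ are independent of $m$ as well.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{A} A. A. Arsenev, Global existence of a weak solution of Vlasov's system of equations, \emph{USSR Comput. Math. Math. Phys.} 15 (1975), 131--143.

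\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio and G. Stefani, Existence and stability of weak solutions of the Vlasov-Poisson system in localised Yudovich spaces, \emph{Nonlinearity} 37 (2024), 095015.

\bibitem{dobrushin} R. L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

\bibitem{HM} T. Holding and E. Miot, Uniqueness and stability for the Vlasov-Poisson system with spatial density in Orlicz spaces, \emph{Contemp. Math.} 710 (2018), 145--162. Numbering as in arXiv:1703.03046.

\bibitem{HWX} F. Huang, J. Wu and H. Xiong, Sharp nonuniqueness for the three-dimensional Vlasov-Poisson system, arXiv:2612.09784.

\bibitem{iacobelli} M. Iacobelli, A new perspective on Wasserstein distances for kinetic problems, \emph{Arch. Ration. Mech. Anal.} 244 (2022), 27--50.

\bibitem{JR} J. Junn\'e and A. Rege, Stability estimates in kinetic Wasserstein distances for the Vlasov-Poisson system with Yudovich density, arXiv:2503.07122.

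\bibitem{lazarovici} D. Lazarovici, The Vlasov-Poisson dynamics as the mean field limit of extended charges, \emph{Comm. Math. Phys.} 347 (2016), 271--289.

\bibitem{LaPi} D. Lazarovici and P. Pickl, A mean field limit for the Vlasov-Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231. Numbering as in arXiv:1502.04608.

\bibitem{LiPe} P.-L. Lions and B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system, \emph{Invent. Math.} 105 (1991), 415--430.

\bibitem{loeper} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{miot} E. Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system, \emph{Comm. Math. Phys.} 346 (2016), 469--482.

\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data, \emph{J. Differential Equations} 95 (1992), 281--303.

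\bibitem{UO} S. Ukai and T. Okabe, On classical solutions in the large in time of two-dimensional Vlasov's equation, \emph{Osaka J. Math.} 15 (1978), 245--261.

\bibitem{villani} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\bibitem{yudovich} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
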